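\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\hh}{\mathfrak h}
\newcommand{\HH}{\mathcal H}
\newcommand{\TT}{\mathcal T}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\vol}{vol}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{proposition}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[teo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\title[A Berezin inequality of order one half]{A Berezin Inequality of
Order One Half and P\'olya's Conjecture for Cylinders over Subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A subgraph is the region between a hyperplane and the graph of a
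nonnegative function. We prove that on every open subgraph of finite
volume, in every dimension, Berezin's bound for the Riesz means of the
Dirichlet Laplacian holds with the semiclassical constant for all
orders $\gamma\ge 1/2$. No convexity, symmetry or regularity is
assumed. P\'olya's conjecture follows for all cylinders over such sets.
The bound persists in a constant magnetic field normal to the base, and
there the order $1/2$ is optimal. The proof estimates the sum of the
crossing points of a path of Birman--Schwinger operators by a trace. It
also gives a sharp Lieb--Thirring inequality for monotone potentials on
the half-line.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$ be an open set of finite volume $|\Omega|$, and
let $\lambda_1\le\lambda_2\le\cdots$ be the eigenvalues of its
Dirichlet Laplacian. The {\em Riesz mean\/} of order $\gamma\ge0$ is
\[
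R_\gamma(\Omega,\lambda)=\sum_{\lambda_j<\lambda}(\lambda-\lambda_j)^\gamma .
\]
Thus $R_0$ is the counting function. We are concerned with the
inequality
\begin{equation}\label{berezin}
R_\gamma(\Omega,\lambda)\le
\frac{|\Omega|}{(2\pi)^d}\int_{\R^d}(\lambda-|\xi|^2)_+^\gamma\,d\xi
=L_{\gamma,d}\,|\Omega|\,\lambda^{\gamma+d/2}
\qquad\text{for all }\lambda>0,
\end{equation}
where
\[
L_{\gamma,d}=\frac{\Gamma(\gamma+1)}{(4\pi)^{d/2}\,\Gamma(\gamma+1+d/2)} .
\]
By Weyl's law the constant cannot be lowered. If \eqref{berezin} holds
for one order, it holds for all larger ones \cite{AL}. The case
$\gamma=0$ is P\'olya's conjecture, and the case $\gamma=1$ is the
theorem of Berezin \cite{Be} and of Li and Yau \cite{LY}.

Between these two, the order $\gamma=1/2$ has a geometric meaning: it
is equivalent to P\'olya's conjecture for all the cylinders
$\Omega\times(0,a)$. Laptev \cite{La} showed that a product satisfies
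the conjecture as soon as one factor does, provided that this factor
has dimension at least two. The restriction comes from the condition
$\gamma\ge1$ in Berezin's theorem, and it leaves out the simplest
factor, an interval.

We recall what is known below the order one. P\'olya \cite{Po} proved
his conjecture for domains that tile the space. Filonov, Levitin,
Polterovich and Sher \cite{FLPS} proved it for balls, Li \cite{Li} for
spherical shells, and He and Wang \cite{HW} for certain thin products.
Tang and Wang \cite{TW} recently proved it for all bounded simply
connected planar domains, by a method that uses the complex structure
of the plane. Frank and Larson showed that in each dimension
\eqref{berezin} holds on all convex domains for some $\gamma<1$; see
\cite{FL} and the references there. For $d\ge3$ we know of no earlier
result that reaches $\gamma=1/2$, at all energies, on a class of
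domains defined only by a monotonicity condition.

We obtain such a result here. Write the points of $\R^d$ as $(x,t)$,
with $x\in\R^{d-1}$ and $t\in\R$. We call an open set
$\Omega\subset\R^{d-1}\times(0,\infty)$ a {\em subgraph\/} if its
sections
\[
\Omega_t=\{x:(x,t)\in\Omega\},\qquad t>0,
\]
do not increase with $t$. Equivalently, $\Omega=\{0<t<h(x)\}$ for a
lower semicontinuous function $h\ge0$. The sections are otherwise
arbitrary open sets. They may have any number of components and holes,
and no regularity is required of them.

\begin{teo}\label{main}
Let $d\ge2$ and let $\Omega\subset\R^d$ be a subgraph of finite volume.
Then \eqref{berezin} holds for every $\gamma\ge1/2$.
\end{teo}

\begin{cor}\label{cyl}
If $\Omega\subset\R^d$ is a subgraph of finite volume, then for every
$a>0$ the cylinder $\Omega\times(0,a)\subset\R^{d+1}$ satisfies
P\'olya's conjecture.
\end{cor}

For $d=2$ the components of a subgraph are simply connected, so both
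statements can be deduced from \cite{TW}. The new cases are $d\ge3$.
They include, for instance, all perforated plates with one flat face
and arbitrary variable thickness.

The proof applies equally to a constant magnetic field normal to the
base of a subgraph in $\R^3$. In that setting it gives a complete
answer: \eqref{berezin} holds for all subgraphs if and only if
$\gamma\ge1/2$ (Theorem \ref{mag}). Without a magnetic field the
results are partial cases of the general problems. We do not prove
\eqref{berezin} with $\gamma=1/2$ for arbitrary open sets, and we do
not prove P\'olya's conjecture for the subgraphs themselves.

The proof starts by treating the Laplacian as an ordinary differential
operator in $t$ with an operator-valued potential. This idea is due to
Laptev \cite{La} and to Laptev and Weidl \cite{LW}; see also
\cite{ELW}. The known one-dimensional inequalities are not enough to
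continue. At the order $1/2$ their best constant is twice the
semiclassical one, by the work of Hundertmark, Lieb and Thomas
\cite{HLT} and of Hundertmark, Laptev and Weidl \cite{HLW}.

Like those authors, we follow a path $B_\kappa$ of Birman--Schwinger
operators and record the values $\tau$ of the parameter at which an
eigenvalue equals $1$. The new step is to multiply the eigenvector at
each crossing point $\tau$ by $e^{-\tau t}$. The resulting vectors are
linearly independent. On their span, the operator with eigenvalues
$\tau$ has real part bounded by a fixed nonnegative operator, whose
trace is exactly the semiclassical term. Bounding eigenvalues by the
trace of a Hermitian part is a classical device in the theory of
dissipative operators \cite{GK}.

Section \ref{sec:cross} introduces the path $B_\kappa$ and its crossing
points, and Section \ref{sec:sum} estimates their sum. Theorem
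\ref{main} and Corollary \ref{cyl} are proved in Section
\ref{sec:proof}. Section \ref{sec:mag} treats magnetic and hyperbolic
subgraphs, and Section \ref{sec:lt} explains the relation with the
Lieb--Thirring inequality.

\section{Crossing points for paths of Birman--Schwinger
operators}\label{sec:cross}

Let $\hh$ be a separable complex Hilbert space, let $0<\ell<\infty$,
and put $\HH=L^2((0,\ell);\hh)$.

\begin{definition}\label{adm}
A pair $(P,W)$ of families of bounded nonnegative operators on $\hh$,
indexed by $t\in[0,\ell]$, is {\em admissible\/} if
\begin{enumerate}
\item[(i)] $P(t)\le P(s)$ whenever $s\le t$;
\item[(ii)] $W(t)=W_0+\int_0^t\dot W(s)\,ds$, where $\dot W$ is a
strongly continuous family of bounded nonnegative operators;
\item[(iii)] the number
\[
\TT(P,W)=\int_0^\ell\Tr\big(P(t)^{1/2}\,W(t)\,P(t)^{1/2}\big)\,dt
\]
is finite.
\end{enumerate}
\end{definition}

Since $\hh$ is separable and $P$ is monotone, $P$ and $P^{1/2}$ are
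strongly continuous outside a countable set. We use the letters $P$ and
$W$ also for the corresponding multiplication operators on $\HH$. In
the proof of Theorem \ref{main}, $P(t)$ will be a projection and $W$
will be constant.

For $\kappa\ge0$ let $V_\kappa$ be the Volterra operator on $\HH$
given, together with its adjoint, by
\begin{equation}\label{V}
(V_\kappa g)(t)=\int_t^\ell e^{-\kappa(s-t)}g(s)\,ds,\qquad
(V_\kappa^* g)(t)=\int_0^t e^{-\kappa(t-s)}g(s)\,ds .
\end{equation}
The function $u=V_\kappa g$ is the unique solution of
$\kappa u-u'=g$ with $u(\ell)=0$. To an admissible pair we associate
the path of nonnegative operators
\begin{equation}\label{B}
B_\kappa=P^{1/2}\,V_\kappa^*\,W\,V_\kappa\,P^{1/2},\qquad\kappa>0 .
\end{equation}

All the traces that we need are computed from the following lemma.

\begin{lemma}\label{hs}
Let $A$ be a bounded nonnegative operator on $\hh$, let $\kappa\ge0$
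and let $t\in[0,\ell]$. The squared Hilbert--Schmidt norm of the map
\[
\HH\to\hh,\qquad f\mapsto A^{1/2}(V_\kappa P^{1/2}f)(t),
\]
is equal to
\[
\int_t^\ell e^{-2\kappa(s-t)}\Tr\big(P(s)^{1/2}AP(s)^{1/2}\big)\,ds .
\]
\end{lemma}

\begin{proof}
The adjoint sends $v\in\hh$ to the function that vanishes for $s<t$ and
equals $e^{-\kappa(s-t)}P(s)^{1/2}A^{1/2}v$ for $s>t$. Sum the squared
norms of these functions over an orthonormal basis of $\hh$, and use
$\|P(s)^{1/2}A^{1/2}\|_{HS}^2=\Tr(P(s)^{1/2}AP(s)^{1/2})$.
\end{proof}

\begin{proposition}\label{path}
The path $B_\kappa$ is norm continuous and
$\Tr B_\kappa\le\TT(P,W)/(2\kappa)$.
\end{proposition}

\begin{proof}
Continuity is clear from \eqref{V}. The trace of $B_\kappa$ is the
squared Hilbert--Schmidt norm of $W^{1/2}V_\kappa P^{1/2}$. Hence Lemma
\ref{hs} with $A=W(t)$ gives
\[
\Tr B_\kappa=\int_0^\ell\!\int_t^\ell e^{-2\kappa(s-t)}
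\Tr\big(P(s)^{1/2}W(t)P(s)^{1/2}\big)\,ds\,dt .
\]
Now use $W(t)\le W(s)$ and integrate first in $t$.
\end{proof}

\begin{definition}
A number $\tau>0$ is a {\em crossing point\/} if
$m(\tau)=\dim\ker(\Id-B_\tau)$ is positive. The {\em crossing sum\/} of
the pair is
\[
\Sigma(P,W)=\sum_{\tau>0}m(\tau)\,\tau\in[0,\infty].
\]
\end{definition}

The crossing sum controls the Dirichlet problem in the following way.
Suppose that each $P(t)$ is an orthogonal projection. Let $\mathcal D$
be the space of all $u\in H^1_0((0,\ell);\hh)$ such that $Pu=u$ and
$Pu'=u'$. On $\mathcal D$ consider the quadratic forms
\begin{equation}\label{form}
q_\kappa(u)=\int_0^\ell\Big(\|u'(t)\|^2+\kappa^2\|u(t)\|^2
-\langle W(t)u(t),u(t)\rangle\Big)\,dt .
\end{equation}

\begin{proposition}\label{comp}
Let $(P,W)$ be admissible, with each $P(t)$ a projection, and let
$\kappa_1,\dots,\kappa_N>0$. Suppose that for each $j$ the form
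$q_{\kappa_j}$ is nonpositive on some $j$-dimensional subspace of
$\mathcal D$. Then
\[
\kappa_1+\dots+\kappa_N\le\Sigma(P,W).
\]
\end{proposition}

\begin{proof}
Let $\beta_1(\kappa)\ge\beta_2(\kappa)\ge\cdots$ be the eigenvalues of
$B_\kappa$. By Proposition \ref{path}, each $\beta_j$ is continuous and
tends to $0$ as $\kappa\to\infty$.

For $u\in\mathcal D$ put $g=\kappa u-u'$. Then $Pg=g$ and
$V_\kappa g=u$, so the map $u\mapsto g$ is injective. Since $u$
vanishes at both ends, $\|g\|^2=\|u'\|^2+\kappa^2\|u\|^2$. Therefore
\[
q_\kappa(u)=\|g\|^2-\langle B_\kappa g,g\rangle .
\]
By the min--max principle $\beta_j(\kappa_j)\ge1$. Hence there is
$\tau_j\ge\kappa_j$ with $\beta_j(\tau_j)=1$. If the same number $\tau$
is obtained for $r$ different indices $j$, then $m(\tau)\ge r$. Thus
$\sum_j\kappa_j\le\sum_j\tau_j\le\Sigma(P,W)$.
\end{proof}

\section{The crossing sum}\label{sec:sum}

In this section $(P,W)$ is any admissible pair. We prove the following
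estimate.

\begin{teo}\label{sum}
$\Sigma(P,W)\le\frac14\,\TT(P,W)$.
\end{teo}

The monotonicity of $P$ enters through the first of the next two
lemmas, and that of $W$ through the second.

\begin{lemma}\label{sink}
If $\varphi\in H^1((0,\ell);\hh)$ and $\varphi(0)=0$, then
\[
2\re\int_0^\ell\langle\varphi'(t),P(t)\varphi(t)\rangle\,dt\ge0 .
\]
\end{lemma}

\begin{proof}
Suppose first that $P(t)=P_i$ on $(t_{i-1},t_i)$, where
$0=t_0<\dots<t_n=\ell$. Since $\varphi(0)=0$, the left hand side equals
\[
\sum_{i=1}^{n-1}\big\langle(P_i-P_{i+1})\varphi(t_i),\varphi(t_i)\big\rangle
+\big\langle P_n\varphi(\ell),\varphi(\ell)\big\rangle ,
\]
which is nonnegative. In general take $t_i=i\ell/n$ and $P_i=P(t_i)$.
These step functions are uniformly bounded and converge strongly to $P$
almost everywhere, so dominated convergence applies.
\end{proof}

\begin{lemma}\label{source}
For $f\in\HH$ put $w=V_0P^{1/2}f$, and define
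$C\colon\HH\to\hh\oplus\HH$ by
\[
Cf=\big(W_0^{1/2}w(0),\ \dot W^{1/2}w\big).
\]
Then
\[
2\re\langle Ww,P^{1/2}f\rangle=\|Cf\|^2
\qquad\text{and}\qquad
\|C\|_{HS}^2=\TT(P,W).
\]
\end{lemma}

\begin{proof}
We have $w'=-P^{1/2}f$ and $w(\ell)=0$. The first identity follows on
integrating
\[
\frac{d}{dt}\langle Ww,w\rangle=\langle\dot Ww,w\rangle
-2\re\langle Ww,P^{1/2}f\rangle
\]
over $(0,\ell)$. By Lemma \ref{hs} with $\kappa=0$,
\begin{align*}
\|C\|_{HS}^2={}&\int_0^\ell\Tr\big(P(s)^{1/2}W_0P(s)^{1/2}\big)\,ds\\
&+\int_0^\ell\!\int_t^\ell
\Tr\big(P(s)^{1/2}\dot W(t)P(s)^{1/2}\big)\,ds\,dt .
\end{align*}
The integrands are nonnegative, so the order of integration may be
exchanged. By (ii) of Definition \ref{adm} the result is $\TT(P,W)$.
\end{proof}

Fix a finite list $\tau_1,\dots,\tau_N$ of crossing points in which
each $\tau$ appears at most $m(\tau)$ times. Choose vectors
$g_j\in\ker(\Id-B_{\tau_j})$ so that those belonging to the same
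crossing point are linearly independent. Define
\begin{equation}\label{gauge}
\begin{gathered}
f_j(t)=e^{-\tau_jt}g_j(t),\qquad w_j=V_0P^{1/2}f_j,\\
\varphi_j(t)=\int_0^te^{-2\tau_j(t-s)}W(s)w_j(s)\,ds .
\end{gathered}
\end{equation}
From \eqref{V} we find in turn
\[
(V_{\tau_j}P^{1/2}g_j)(t)=e^{\tau_jt}w_j(t),\qquad
(V_{\tau_j}^*WV_{\tau_j}P^{1/2}g_j)(t)=e^{\tau_jt}\varphi_j(t).
\]
The equation $g_j=B_{\tau_j}g_j$ therefore says that
$f_j=P^{1/2}\varphi_j$. Moreover $\varphi_j(0)=0$ and
$\varphi_j'+2\tau_j\varphi_j=Ww_j$. The crossing point now enters the
equations linearly, which is the purpose of the substitution
\eqref{gauge}.

For $c\in\C^N$ write $f_c=\sum_jc_jf_j$, and define $w_c$ and
$\varphi_c$ in the same way. Let $K$ be the diagonal matrix with
entries $\tau_1,\dots,\tau_N$. Then
\begin{equation}\label{system}
\begin{gathered}
f_c=P^{1/2}\varphi_c,\qquad w_c=V_0P^{1/2}f_c,\\
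\varphi_c'+2\varphi_{Kc}=Ww_c,\qquad\varphi_c(0)=0 .
\end{gathered}
\end{equation}

\begin{proposition}\label{identity}
There is a nonnegative Hermitian form $D$ on $\C^N$ such that, for all
$c,e\in\C^N$,
\begin{equation}\label{lyap}
2\langle f_{Kc},f_e\rangle+2\langle f_c,f_{Ke}\rangle
=\langle Cf_c,Cf_e\rangle-D(c,e).
\end{equation}
\end{proposition}

\begin{proof}
Put
$D(c,e)=\langle\varphi_c',P\varphi_e\rangle+\langle P\varphi_c,\varphi_e'\rangle$.
This form is nonnegative by Lemma \ref{sink}. Take the scalar product
in $\HH$ of the differential equation in \eqref{system} with
$P\varphi_c=P^{1/2}f_c$. We get
\[
\langle\varphi_c',P\varphi_c\rangle+2\langle f_{Kc},f_c\rangle
=\langle Ww_c,P^{1/2}f_c\rangle .
\]
By Lemma \ref{source}, twice the real part of this equation is
\eqref{lyap} with $e=c$. Both sides of \eqref{lyap} are Hermitian
forms, so the general case follows by polarization.
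\end{proof}

\begin{lemma}\label{indep}
The vectors $f_1,\dots,f_N$ are linearly independent.
\end{lemma}

\begin{proof}
Let $\mathcal N=\{c\in\C^N:f_c=0\}$ and let $c\in\mathcal N$. Equation
\eqref{lyap} with $e=c$ gives $D(c,c)=0$. Since $D$ is nonnegative,
$D(c,e)=0$ for all $e$. Now \eqref{lyap} with $e=Kc$ gives
$\|f_{Kc}\|^2=0$. Thus $\mathcal N$ is invariant under $K$.

If $\mathcal N\ne\{0\}$, it contains an eigenvector $c$ of $K$, with
eigenvalue $\tau$ say. Then
$0=f_c=e^{-\tau t}\sum_{\tau_j=\tau}c_jg_j$, contrary to the choice of
the $g_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sum}]
By Lemma \ref{indep}, $(c,e)\mapsto\langle f_c,f_e\rangle$ is a scalar
product on $\C^N$. Let $c^1,\dots,c^N$ be an orthonormal basis for it.
We compute the trace of $K$ in this basis and use \eqref{lyap}:
\[
4\sum_{j=1}^N\tau_j=4\re\sum_{i=1}^N\langle f_{Kc^i},f_{c^i}\rangle
\le\sum_{i=1}^N\|Cf_{c^i}\|^2\le\|C\|_{HS}^2=\TT(P,W).
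\]
The second inequality holds because the $f_{c^i}$ are orthonormal in
$\HH$. The finite list $\tau_1,\dots,\tau_N$ was arbitrary, so the
theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $\lambda>0$ and let $\lambda_1,\dots,\lambda_N$ be the eigenvalues
below $\lambda$. Choose numbers $\kappa_j$ with
$0<\kappa_j<\sqrt{\lambda-\lambda_j}$. By the min--max principle, for
each $j$ there is a $j$-dimensional space
$E_j\subset C_c^\infty(\Omega)$ on which
\begin{equation}\label{trial}
\int_\Omega\big(|\partial_tu|^2+|\nabla_xu|^2
+(\kappa_j^2-\lambda)|u|^2\big)\,dx\,dt\le0 .
\end{equation}
Take $\ell$ so large that all the functions in $E_1,\dots,E_N$ are
supported in $\{t<\ell\}$.

Let $\hh=L^2(\R^{d-1})$. Put $P(0)=\Id$, and for $t>0$ let $P(t)$ be
multiplication by the indicator function of $\Omega_t$. Since $\Omega$
is a subgraph, these projections do not increase with $t$. Let $W$ be
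the constant family given by the Fourier multiplier
$(\lambda-|\xi|^2)_+$ on $\R^{d-1}$. The Plancherel theorem gives
\begin{align*}
\Tr\big(P(t)WP(t)\big)&=\|W^{1/2}P(t)\|_{HS}^2
=\frac{|\Omega_t|}{(2\pi)^{d-1}}\int_{\R^{d-1}}(\lambda-|\xi|^2)_+\,d\xi\\
&=L_{1,d-1}\,|\Omega_t|\,\lambda^{(d+1)/2}.
\end{align*}
Hence $(P,W)$ is admissible and
$\TT(P,W)\le L_{1,d-1}|\Omega|\lambda^{(d+1)/2}$.

Regard $u\in E_j$ as a function of $t$ with values in $\hh$. Both $u$
and $\partial_tu$ are supported in $\Omega$, so $u\in\mathcal D$. For
$v\in H^1(\R^{d-1})$ we have
\begin{equation}\label{major}
\langle Wv,v\rangle\ge\lambda\|v\|^2-\|\nabla_xv\|^2 .
\end{equation}
Together with \eqref{trial}, this shows that $q_{\kappa_j}\le0$ on
$E_j$. Proposition \ref{comp} and Theorem \ref{sum} now yield
\[
\sum_{j=1}^N\kappa_j\le\tfrac14\,L_{1,d-1}\,|\Omega|\,\lambda^{(d+1)/2}.
\]
We have $L_{1/2,1}=\frac14$ and $L_{1/2,1}L_{1,d-1}=L_{1/2,d}$. Letting
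$\kappa_j\to\sqrt{\lambda-\lambda_j}$, we obtain \eqref{berezin} for
$\gamma=1/2$.

For $\gamma>1/2$ we use the argument of Aizenman and Lieb \cite{AL}.
There is a constant $c_\gamma>0$ such that
\begin{equation}\label{al}
(\lambda-\mu)_+^\gamma
=c_\gamma\int_0^\infty s^{\gamma-3/2}(\lambda-s-\mu)_+^{1/2}\,ds
\qquad\text{for all }\mu\in\R.
\end{equation}
Apply \eqref{al} with $\mu=\lambda_j$ on the left of \eqref{berezin}
and with $\mu=|\xi|^2$ on the right. The inequality of order $\gamma$
is then an integral of inequalities of order $1/2$. This proves Theorem
\ref{main}. \qed

\begin{proof}[Proof of Corollary \ref{cyl}]
The eigenvalues of the cylinder are $\lambda_j+\pi^2n^2/a^2$ with
$j,n\ge1$. For a given $j$, at most
$(a/\pi)(\lambda-\lambda_j)_+^{1/2}$ of them lie below $\lambda$. Since
$L_{0,d+1}=\pi^{-1}L_{1/2,d}$, Theorem \ref{main} gives
\[
R_0\big(\Omega\times(0,a),\lambda\big)\le\frac a\pi R_{1/2}(\Omega,\lambda)
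\le L_{0,d+1}\,a|\Omega|\,\lambda^{(d+1)/2}.\qedhere
\]
\end{proof}

\begin{rem}
The ends of the cylinder need not be flat. Let $G\subset\Omega\times\R$
be open and bounded in the last variable. Suppose that $|G|=a|\Omega|$
and that the translates of $G$ by the integer multiples of $a$ along
the axis are disjoint. Then $n$ of these translates fit in a cylinder
of length $na+O(1)$. By domain monotonicity,
\[
nR_0(G,\lambda)\le L_{0,d+1}\big(na+O(1)\big)|\Omega|\lambda^{(d+1)/2}.
\]
Letting $n\to\infty$ shows that $G$ satisfies P\'olya's conjecture.
This is P\'olya's packing argument \cite{Po}.
\end{rem}

\section{Magnetic and hyperbolic subgraphs}\label{sec:mag}

In Section \ref{sec:proof} the transversal operator entered only
through \eqref{major} and the trace of $P(t)WP(t)$. It may therefore be
replaced by other operators. We give two examples.

Let $b>0$ and $A(x)=\frac b2(-x_2,x_1)$. For an open set
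$\Omega\subset\R^3$ of finite volume, let $R^b_\gamma(\Omega,\lambda)$
be the Riesz mean of the Dirichlet realization of
$(-i\nabla_x+A(x))^2-\partial_t^2$. Erd\H os, Loss and Vougalter
\cite{ELV} proved that the Berezin--Li--Yau inequality, that is, the
case $\gamma\ge1$, remains true in a constant magnetic field. Frank,
Loss and Weidl \cite{FLW} showed that in the plane it fails for every
$\gamma<1$. For three-dimensional subgraphs the threshold is as
follows.

\begin{teo}\label{mag}
Let $b>0$ and $\gamma\ge0$. The inequality
\begin{equation}\label{magineq}
R_\gamma^b(\Omega,\lambda)\le L_{\gamma,3}\,|\Omega|\,\lambda^{\gamma+3/2}
\end{equation}
holds for all subgraphs $\Omega\subset\R^3$ of finite volume and all
$\lambda>0$ if and only if $\gamma\ge1/2$.
\end{teo}

\begin{proof}
Let $T=(-i\nabla_x+A)^2$ on $L^2(\R^2)$. Its spectrum consists of the
Landau levels $(2n+1)b$, $n\ge0$. The kernel of each spectral
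projection equals $b/2\pi$ on the diagonal. Take $P$ as in Section
\ref{sec:proof} and $W=(\lambda-T)_+$. Then $W\ge\lambda-T$, which
replaces \eqref{major}, and
\[
\Tr\big(P(t)WP(t)\big)=|\Omega_t|\,\frac b{2\pi}
\sum_{n\ge0}\big(\lambda-(2n+1)b\big)_+ .
\]
The function $E\mapsto(\lambda-E)_+$ is convex, so its value at
$(2n+1)b$ is at most its mean over $[2nb,(2n+2)b]$. The trace is thus
at most $|\Omega_t|\lambda^2/8\pi$. The argument of Section
\ref{sec:proof} gives
\[
R^b_{1/2}(\Omega,\lambda)\le\frac{|\Omega|\lambda^2}{32\pi}
=L_{1/2,3}|\Omega|\lambda^2,
\]
and \eqref{al} extends this to all $\gamma\ge1/2$.

For the converse we use large cubes $Q_a=(0,a)^3$, following the planar
argument of \cite{FLW}. It is well known that the Dirichlet counting
function of $T$ on $(0,a)^2$, divided by $a^2$, tends to
$\frac b{2\pi}\#\{n\ge0:(2n+1)b<E\}$ at every energy $E$ that is not a
Landau level; see \cite{FLW}. Moreover,
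$a^{-1}R_\gamma((0,a),E)\to L_{\gamma,1}E_+^{\gamma+1/2}$ uniformly for
bounded $E$. Put $p=\gamma+1/2$. Separating variables, we get
\[
\lim_{a\to\infty}a^{-3}R_\gamma^b(Q_a,2b)=L_{\gamma,1}\,\frac{b^{p+1}}{2\pi}.
\]
On the other hand,
\[
L_{\gamma,3}(2b)^{\gamma+3/2}=L_{\gamma,1}\,\frac{(2b)^{p+1}}{4\pi(p+1)} .
\]
The ratio of these two numbers is $(p+1)2^{-p}$, which exceeds $1$ for
$0<p<1$. Hence \eqref{magineq} fails on large cubes when $\gamma<1/2$.
\end{proof}

The second example uses a nonconstant $W$. Represent hyperbolic space
as $\R^{d-1}\times\R$ with the metric $e^{2t}|dx|^2+dt^2$, and define
subgraphs as before. Their base now lies on a horosphere.

\begin{proposition}\label{hyp}
Let $\Omega$ be a subgraph of finite hyperbolic volume, let
$\rho=(d-1)/2$ and let $\gamma\ge1/2$. The Riesz means of the Dirichlet
Laplace--Beltrami operator satisfy
\[
R_\gamma(\Omega,\lambda)\le
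L_{\gamma,d}\,\vol(\Omega)\,(\lambda-\rho^2)_+^{\gamma+d/2}.
\]
\end{proposition}

\begin{proof}
Put $\mu=\lambda-\rho^2$. For $v\in C_c^\infty(\Omega)$ and
$u=e^{\rho t}v$ we have $\int|v|^2\,d\!\vol=\int|u|^2\,dx\,dt$ and
\[
\int\big(|dv|^2-\lambda|v|^2\big)\,d\!\vol
=\int\big(|\partial_tu|^2+e^{-2t}|\nabla_xu|^2-\mu|u|^2\big)\,dx\,dt .
\]
There is nothing to prove if $\mu\le0$. Otherwise take $P$ as before,
and let $W(t)$ be the Fourier multiplier $(\mu-e^{-2t}|\xi|^2)_+$. Its
derivative $\dot W(t)$ has symbol $2e^{-2t}|\xi|^2$ on the ball
$|\xi|^2<\mu e^{2t}$ and symbol $0$ outside. This family is bounded,
nonnegative and strongly continuous. Furthermore,
\[
\TT(P,W)\le L_{1,d-1}\,\mu^{(d+1)/2}\int_0^\infty e^{(d-1)t}|\Omega_t|\,dt
=L_{1,d-1}\,\mu^{(d+1)/2}\vol(\Omega).
\]
The rest of the proof is as in Section \ref{sec:proof}.
\end{proof}

\section{Relation with the Lieb--Thirring inequality}\label{sec:lt}

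Let $U\ge0$ be a potential on the real line and let $-\kappa_j^2$ be
the negative eigenvalues of $-d^2/dt^2-U$. Then
\[
\frac14\int_\R U\,dt\le\sum_j\kappa_j\le\frac12\int_\R U\,dt .
\]
The lower bound is due to Glaser, Grosse and Martin \cite{GGM}, and the
upper bound to Hundertmark, Lieb and Thomas \cite{HLT}. Both constants
are sharp. On the whole line the semiclassical constant $1/4$ thus
appears on the wrong side for our purposes. Theorem \ref{sum} shows
that it moves to the other side for monotone potentials on the
half-line.

\begin{proposition}\label{lt}
Let $U(t)$, $t\ge0$, be a nonincreasing family of bounded nonnegative
operators on $\hh$ with $\int_0^\infty\Tr U\,dt<\infty$. Let
$-\kappa_j^2$ be the negative eigenvalues of $-d^2/dt^2-U$ on
$L^2((0,\infty);\hh)$, with the Dirichlet condition at $0$. Then
\[
\sum_j\kappa_j\le\frac14\int_0^\infty\Tr U(t)\,dt .
\]
\end{proposition}

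\begin{proof}
Suppose first that $U(t)=0$ for $t>\ell$. Take $P=U$ and $W=\Id$. By
\eqref{V}, the kernel of $V_\kappa^*V_\kappa$ is
\[
\int_0^{\min(t,s)}e^{-\kappa(t+s-2r)}\,dr
=\frac{e^{-\kappa|t-s|}-e^{-\kappa(t+s)}}{2\kappa}.
\]
This is the Green function of $-d^2/dt^2+\kappa^2$ on the half-line
with the Dirichlet condition. Hence $B_\kappa$ is the usual
Birman--Schwinger operator, and its crossing points are the $\kappa_j$
with their multiplicities. Theorem \ref{sum} gives the assertion.

In general, replace $U(t)$ by $0$ for $t>\ell$. This changes the
operator by at most $\Tr U(\ell)$ in norm, and $\Tr U(\ell)\to0$ as
$\ell\to\infty$. Each eigenvalue therefore converges, and the
inequality passes to the limit for every finite partial sum.
\end{proof}

The constant $1/4$ is sharp, as one sees by taking for $U$ the
indicator function of a long interval $[0,\ell]$. Monotonicity cannot
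be dropped, because narrow wells far from the origin reproduce the
constant $1/2$ of the whole line. The same monotonicity assumption
appears in Calogero's bound for the number of eigenvalues \cite{Ca} and
in its operator-valued extension by Laptev, Read and Schimmer
\cite{LRS}. For the number of eigenvalues the best constant is twice
the semiclassical one. Proposition \ref{lt} shows that this excess has
disappeared at the order $1/2$.

\end{document}
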